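# A short proof of the infinite Lovász–Cherkassky theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joó extended the Lovász–Cherkassky theorem on edge-disjoint $T$-paths, in its structural form, to infinite graphs with countably many terminals. We give a short proof. Its core consists of three elementary lemmas, the first of which is an infinite substitute for Lovász's parity count. In a separate final section we also give a short argument for Joó's later extension to arbitrarily many terminals.

## 1. Introduction

Let $G=(V,E)$ be a graph of any cardinality, with parallel edges allowed but no loops. Let $T\subseteq V$ be a set of *terminals*. A *$T$-path* is a finite path between two distinct terminals with no inner vertex in $T$. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$. We call $G$ *inner Eulerian* if there is no $X\subseteq V\setminus T$ for which $|\delta(X)|$ is finite and odd.

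**Theorem A** (Joó [6, Theorem 1.3]). *Let $G$ be inner Eulerian and $T$ countable. Then there is a set $\mathcal P$ of edge-disjoint $T$-paths such that, for every $t\in T$, some cut separating $t$ from $T-t$ consists of exactly one edge from each path of $\mathcal P$ that ends at $t$.*

A *$t$-linkage* is a set of edge-disjoint $T$-paths that start at $t$ and cover $\delta(t)$. We call $G$ *linkable* if it has a $t$-linkage for every $t\in T$. A *terminal edge* is an edge incident with a terminal. As in [6], Theorem A is deduced from the following statement.

**Theorem B** (Joó [6, Theorem 1.4]). *Let $G$ be inner Eulerian and linkable, and let $T$ be countable. Then some set of edge-disjoint $T$-paths covers all terminal edges.*

### Previous proofs

The finite case is due to Lovász [8] and Cherkassky [3]. Joó proved Theorems A and B in [6]. In [7] he somewhat simplified the countable case and removed the restriction on $T$. The versions for graphs with ends [2, 5] build on these results.

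The hard step in [6, 7] is a lemma on deleting two edges. It says that if $\delta(t)$ is the only Erdős–Menger cut between $t$ and $T-t$, then a $t$-linkage still exists after any two edges are deleted. To prove and apply this lemma, both papers use:

- the theorem that the Erdős–Menger cuts form a complete lattice;
- an analysis of tight cuts;
- transfinite contraction of largest waves or cuts;
- the infinite version of Pym's linkage theorem [4].

For uncountable $T$, [7] also uses stationary sets and singular compactness.

### What is new

We keep Joó's outer plan: contract one cut around each terminal, pass to countable pieces, and remove one path at a time. As in his proof, that path is found by induction using Lovász's splitting-off operation. However, we need neither the two-edge lemma nor the machinery listed above. They are replaced by a dichotomy for an edge $e$ at a terminal $s$.

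- If some other terminal $t$ cannot be linked without $e$, then the path through $e$ in *any* $t$-linkage can be removed at once (Lemma 2). The proof is a single augmenting-path argument.
- Otherwise, splitting off $e$ with the next edge costs each other terminal at most *one* path. The loss of one path can always be repaired (Lemma 1).

This core, in Section 3, cites no theorem. Section 4 completes the proof with the theorems of Aharoni–Berger and Nash-Williams, which both earlier proofs also use.

Section 5 is not needed for Theorems A and B. There we show that linkability survives the deletion of every elementary submodel $M$ with $|M|\subseteq M$. In [7] this is obtained only along a club, and under a stronger hypothesis. It follows, without stationary sets or singular compactness, that both theorems hold for arbitrary $T$.

## 2. Conventions and the two cited theorems

All paths and trails are finite. A *$T$-trail* is a trail between two distinct terminals with no inner vertex in $T$. It contains a $T$-path with the same first and last edges, and these are its only terminal edges. So to construct a linkage it suffices to construct edge-disjoint $T$-trails covering $\delta(t)$.

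For a vertex $x$ on a directed path $P$, we write $Px$ for the segment up to $x$ and $xP$ for the segment from $x$ on.

We use the Aharoni–Berger theorem [1] in its standard edge form; see [2, Section 2] for the derivation.

**(AB)** *For any graph, any vertex $t$ and any vertex set $B\not\ni t$, there are a set $\mathcal A$ of edge-disjoint $t$–$B$ paths and a vertex set $X\ni t$ disjoint from $B$ such that $\delta(X)$ consists of exactly one edge from each path of $\mathcal A$.*

Here a $t$–$B$ path meets $B$ only in its last vertex. Each path of $\mathcal A$ lies inside $X$ before its cut edge and outside $X$ after it.

Nash-Williams [9] proved that a graph with no finite odd cut is an edge-disjoint union of cycles. Applying this with $T$ identified to a single vertex gives the following.

**(NW)** *The edges of an inner Eulerian graph can be partitioned into cycles and $T$-paths.*

A cycle or $T$-path has an even number of edges in $\delta(X)$ whenever $X\subseteq V\setminus T$. Hence the converse of (NW) holds. For the same reason, deleting the edges of a $T$-path keeps a graph inner Eulerian.

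## 3. Removing one path

In this section $G$ and $T$ may have any cardinality.

**Lemma 1.** *Let $G$ be inner Eulerian and $t\in T$. Suppose that a set $\mathcal P$ of edge-disjoint $T$-paths starting at $t$ covers all but at most one edge of $\delta(t)$. Then $G$ has a $t$-linkage.*

*Proof.* We may assume that an edge at $t$ is uncovered and that its other end is not a terminal. We maintain:

- finitely many *finished* $T$-trails starting at $t$;
- one *loose* path $L$ from $t$ to a vertex $v\notin T$, with no inner terminal;
- a set $\mathcal P'\subseteq\mathcal P$ of *untouched* paths.

These are pairwise edge-disjoint and together cover $\delta(t)$. Initially nothing is finished, $L$ is the uncovered edge, and $\mathcal P'=\mathcal P$.

Let $F$ be the finite set of edges of $L$ and of the finished trails. Let $C$ be the vertex set of the component of $G-F$ containing $v$. Then $\delta(C)\subseteq F$. If $C$ contained no terminal, each finished trail would have an even number of edges in $\delta(C)$, and $L$ would have an odd number. This is impossible in an inner Eulerian graph, so $C$ contains a terminal.

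We can therefore take a shortest path $S$ in $G-F$, possibly trivial, from $v$ to a vertex $x\in T\cup V(\mathcal P')$. By minimality, $S$ uses no edge of $\mathcal P'$. Hence it uses no edge of $\delta(t)$, and so $x\ne t$.

If $x\in T$, then the trail $LS$, the finished trails and $\mathcal P'$ give a $t$-linkage. Otherwise $x$ is an inner vertex of some $P\in\mathcal P'$. Declare the concatenation of $L$, $S$ and $xP$ finished. Make $Px$ the new loose path, remove $P$ from $\mathcal P'$, and repeat.

Suppose this never stops. Finished trails are never changed, and each loose path becomes part of a finished trail in the next step. So the finished trails and the paths that stay untouched forever are edge-disjoint and cover $\delta(t)$. ∎

Call a $T$-path $P$ *removable* if $G-E(P)$ is linkable.

**Lemma 2.** *Let $G$ be linkable, and let $e=sv$ be an edge with $s\in T$ and $v\notin T$. Suppose that, for some $t\in T-s$, every $t$-linkage uses $e$. Then $e$ lies on a removable path.*

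*Proof.* Take a $t$-linkage $\mathcal Q$ and direct its paths away from $t$. Let $Q\in\mathcal Q$ be the path with last edge $e$. We show that $Q$ is removable.

Call a path *residual* if it traverses no edge of $\mathcal Q$ forwards. Let $X$ be the set of vertices reachable from $v$ by residual paths. Going backwards along $Q$ shows that $V(Q)-s\subseteq X$.

We claim that $X\cap T=\{t\}$. Otherwise let $R$ be a shortest residual path from $v$ to $T-t$. It avoids $t$, since no residual path can leave $t$. It avoids $e$, since it could use $e$ only to leave $s$.

Now augment along $R$ in the usual way. Take $Qv$, $R$ and the finitely many other paths of $\mathcal Q$ that share an edge with $R$, and delete the edges traversed in both directions. No edge at $t$ is deleted. In the resulting finite digraph, in-degree equals out-degree at every non-terminal, no edge enters $t$, and no edge leaves $T-t$. Its edges at $t$ can thus be extended greedily to edge-disjoint $T$-trails. With the remaining paths of $\mathcal Q$, these give a $t$-linkage avoiding $e$. This contradiction proves the claim.

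By the definition of $X$, every $g\in\delta(X)$ is an edge of $\mathcal Q$ directed out of $X$. Hence no path of $\mathcal Q$ returns to $X$ after leaving it. Let $Q_g$ be the initial segment, ending with $g$, of the path of $\mathcal Q$ through $g$. The paths $Q_g$ are edge-disjoint and lie in $X$ apart from their last vertices. Also $Q_e=Q$.

The set $\mathcal Q-Q$ is a $t$-linkage in $G-E(Q)$. For $r\in T-t$, take an $r$-linkage in $G$, and if $r=s$ discard the path starting with $e$. Whenever a remaining path meets $X$, let $g$ be the edge by which it first enters $X$. Replace the part of the path from $g$ onwards by the reverse of $Q_g$. Here $g\neq e$, because a $T$-path can traverse $e$ from $s$ to $v$ only as its first edge.

The resulting paths are edge-disjoint, avoid $E(Q)$ and keep their first edges. So they form an $r$-linkage in $G-E(Q)$. ∎

**Lemma 3.** *If $G$ is inner Eulerian and linkable, then every terminal edge lies on a removable path.*

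*Proof.* Let $s\in T$ and $e\in\delta(s)$, and fix an $s$-linkage. We use induction, for all graphs simultaneously, on the length $k$ of its path through $e$.

If $k=1$, then $e$ joins two terminals and lies on no other $T$-path. So $e$ is itself a removable path.

Let $k\geq2$, and let the path begin with the edges $e=sv$ and $f=vw$. By Lemma 2 we may assume that every $t\in T-s$ has a linkage avoiding $e$.

Form $G'$ from $G$ by replacing $e$ and $f$ with a new edge $h=sw$. The triangle $e,f,h$ meets every cut in an even number of edges, so $G'$ is inner Eulerian. Our $s$-linkage becomes an $s$-linkage in $G'$ whose path through $h$ has length $k-1$.

For $t\in T-s$, take a $t$-linkage in $G$ avoiding $e$, and discard its path through $f$ if there is one. The remaining paths lie in $G'$ and miss at most one edge of $\delta_{G'}(t)$. This edge is $h$ if $t=w$, and the first edge of the discarded path otherwise. By Lemma 1, $G'$ has a $t$-linkage. Thus $G'$ is linkable.

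By induction, $h$ lies on a removable path $P'$ of $G'$. Replacing $h$ by $e,f$ gives a $T$-trail in $G$. Let $P$ be a $T$-path in this trail with the same first and last edges, so that $e\in E(P)$. The graph $G-E(P)$ contains the linkable graph $G'-E(P')$ and has the same terminal edges. Hence $P$ is removable. ∎

## 4. Proofs of the theorems

**Proof of Theorem B.** First suppose that $E$ is countable. Go through the terminal edges in a sequence $e_1,e_2,\dots$. If $e_n$ has not yet been deleted, use Lemma 3 to delete the edges of a removable path through it. After each step the graph is still inner Eulerian and linkable. The deleted paths are as required.

For general $E$, fix a partition as in (NW) and a $t$-linkage for each $t\in T$. Call two edges *related* if they lie on a common cycle or path from one of these families. Since $T$ is countable, each edge is related to only countably many others. So the equivalence relation this generates has countable classes.

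Each chosen cycle or path lies within a single class. Therefore each class is the edge set of an inner Eulerian, linkable spanning subgraph. Apply the countable case to these subgraphs and take the union. ∎

**Proof of Theorem A.** Well-order $T$. Recursively, let $\mathcal A_t$ and $X_t$ be given by (AB) for $t$ and
$$B_t=(T-t)\cup\bigcup_{s<t}X_s .$$
The sets $X_t$ are pairwise disjoint and $X_t\cap T=\{t\}$. Form $H$ by contracting each $X_t$ to $t$ and deleting loops. Then $\delta_H(t)=\delta_G(X_t)$.

A set of non-terminals of $H$ has the same cut in $H$ as in $G$, so $H$ is inner Eulerian. Follow each path of $\mathcal A_t$ from its cut edge until it first meets $\bigcup_{s\neq t}X_s$, a set which contains $B_t$. This gives a $t$-linkage in $H$. By Theorem B, the terminal edges of $H$ are covered by edge-disjoint $T$-paths of $H$.

Consider one of these paths and one of its ends $t$. Its edge at $t$ is some $g\in\delta_G(X_t)$. Extend the path inside $X_t$ to $t$, along the path of $\mathcal A_t$ through $g$.

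Doing this at both ends of every path yields edge-disjoint $T$-paths in $G$. For each $t$, the cut $\delta_G(X_t)$ consists of exactly one edge from each of these paths that ends at $t$. ∎

## 5. Supplement: arbitrarily many terminals

**Theorem C** (Joó [7]). *Theorems A and B hold without the assumption that $T$ is countable.*

Countability of $T$ was used only to split $E$ into countable pieces. We replace that step.

Following [7], call a vertex set $X$ *boundary-linked* if there are edge-disjoint paths, one for each $g\in\delta(X)$, such that the path for $g$ begins by entering $X$ along $g$, stays in $X$, and ends at a terminal. We may stop each path at its first terminal in $X$. The next lemma is a form of the standard fact that waves can be combined [1].

**Lemma 4.** *Every union of boundary-linked sets is boundary-linked.*

*Proof.* Index the sets $X_\alpha$ by ordinals, with witnessing path systems $\mathcal W_\alpha$, and let $U$ be their union. The *rank* of a vertex is the least $\alpha$ for which it lies in $X_\alpha$, or $\infty$ if it lies outside $U$.

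For $g\in\delta(U)$, build a walk by first crossing $g$ into $U$. Whenever the walk has just crossed an edge $h$ along which the rank drops to some $\alpha$, we have $h\in\delta(X_\alpha)$. The walk then switches to the path of $\mathcal W_\alpha$ beginning with $h$. The rank never increases, so there are only finitely many switches. We obtain a path that stays in $U$ and ends at a terminal.

Let $h\ne g$ be an edge of this path, and let $\alpha$ be the larger rank of its ends. The edge preceding $h$ is its predecessor on the unique path of $\mathcal W_\alpha$ containing $h$. Tracing back, we see that $h$ determines $g$. Thus the paths are edge-disjoint. ∎

Fix a sufficiently large regular cardinal $\theta$. A *model* is an elementary submodel $M$ of $(H(\theta),\in)$ with $|M|\subseteq M$; see [10] for background. If $G,T\in M$, let $G\cap M$ and $G\setminus M$ be the spanning subgraphs with edge sets $E\cap M$ and $E\setminus M$.

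Every set in $M$ of size at most $|M|$ is a subset of $M$. In particular, the ends of an edge in $M$ lie in $M$. A member of an edge-disjoint family is determined by any one of its edges, so we also have:

$(*)$ If $\mathcal F\in M$ is a set of edge-disjoint paths and cycles of $G$, then each member of $\mathcal F$ lies in $G\cap M$ or in $G\setminus M$.

**Lemma 5.** *If $G$ is inner Eulerian and linkable, and $M$ is a model with $G,T\in M$, then $G\cap M$ and $G\setminus M$ are inner Eulerian and linkable.*

*Proof.* By elementarity, $M$ contains a partition as in (NW) and a $t$-linkage for each $t\in T\cap M$. By $(*)$, both graphs are inner Eulerian and have $t$-linkages for these $t$.

Now let $t\in T\setminus M$. It is isolated in $G\cap M$, so we need only find a $t$-linkage in $H=G\setminus M$. If $|E|\le|M|$, then $H$ has no edges. Otherwise let $\lambda$ be the least cardinal in $M$ greater than $|M|$. Then every set in $M$ of size less than $\lambda$ is a subset of $M$.

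Call a vertex set *good* if it contains exactly one terminal and is boundary-linked in $G-F$ for some $F\subseteq E$ with $|F|<\lambda$. All parameters of this definition lie in $M$.

For a good set that belongs to $M$, we can choose $F$ and the witnessing path system in $M$. Then $F\subseteq M$, and $(*)$ shows that the set is boundary-linked in $H$. Its unique terminal belongs to $M$, so it does not contain $t$.

Let $Y$ be the union of all good sets belonging to $M$ and the trivially boundary-linked set $T-t$. Then $t\notin Y$, and $Y$ is boundary-linked in $H$ by Lemma 4. Apply (AB) in $H$ to $t$ and $Y$, obtaining $\mathcal A$ and $X$. The reversed initial segments of $\mathcal A$ show that $X$ is good, with $F=E\cap M$.

If some vertex $z$ lay in $X\cap M$, then by elementarity $z$ would lie in a good set belonging to $M$, and hence in $Y$. But $X\cap Y=\emptyset$. So $X\cap M=\emptyset$, and every edge of $G$ with an end in $X$ belongs to $H$.

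Take a $t$-linkage in $G$. Follow each of its paths up to its first edge in $\delta(X)$. From that edge follow $\mathcal A$ until it enters $Y$. Then follow the path system witnessing that $Y$ is boundary-linked. This gives a $t$-linkage in $H$. ∎

**Proof of Theorem C.** We prove Theorem B for arbitrary $T$ by induction on $\kappa=|E|$, using a chain of models as in [10]. The case of countable $E$ was proved in Section 4 without any assumption on $T$.

For uncountable $\kappa$, write $E=\{e_\alpha:\alpha<\kappa\}$. Choose a countable model $M_0$ with $G,T\in M_0$. By the Löwenheim–Skolem theorem, choose elementary submodels
$$M_{\alpha+1}\supseteq M_\alpha\cup\{M_\alpha,\alpha,e_\alpha\}$$
of size $|\alpha|+\aleph_0$, and take unions at limit ordinals below $\kappa$. Since $\alpha\subseteq M_\alpha$, each $M_\alpha$ is a model.

The graphs $G\cap M_0$ and $(G\setminus M_\alpha)\cap M_{\alpha+1}$, for $\alpha<\kappa$, partition the edges of $G$. Each has fewer than $\kappa$ edges. Since $G\setminus M_\alpha\in M_{\alpha+1}$, at most two applications of Lemma 5 show that each is inner Eulerian and linkable. Apply the induction hypothesis to these graphs and take the union.

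Theorem A for arbitrary $T$ now follows exactly as in Section 4. ∎
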